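\documentclass[a4paper,12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\def\A{{\mathcal{A}}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\p{{\partial}}
\def\Shi{{\mathrm{Shi}}}
\def\Cat{{\mathrm{Cat}}}
\def\cShi{{\mathbf{c}\mathrm{Shi}}}
\def\cCat{{\mathbf{c}\mathrm{Cat}}}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A proof by symmetry of the basis formula for the extended Catalan
and Shi arrangements of the type $A_{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \cite{AS}, Abe and Suyama expressed bases for the logarithmic
derivation modules of the extended Catalan and Shi arrangements of the
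type $A_2$ as products of $2\times2$ matrices. Their proof depends on
Yoshinaga's freeness theorem, the simple-root bases and the primitive
derivation. We give a short proof which quotes only Saito's criterion.
One bracketing of the product displays the Weyl group symmetry, another
displays the symmetry of the fundamental alcove, and the two symmetries
together force tangency to all the hyperplanes.
\end{abstract}

{\footnotesize {\it Keywords:} Shi arrangement, Catalan arrangement,
Logarithmic derivations, Weyl group, Fundamental alcove}

{\footnotesize {\it 2020 MSC:} 32S22, 52C35, 20F55}

\section{Introduction}

Let $E$ be a Euclidean space and $\Phi\subset E^*$ an irreducible
crystallographic root system, with positive system $\Phi^+$ and Weyl
group $W$. Write $S_z=S(E^*)[z]$ for the ring of polynomial functions on
$E\oplus\R$, and $\Der(S_z)$ for its module of $\R$-linear derivations.
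The group $W$ acts on $S_z$ and fixes $z$. We call a derivation $\theta$
\textbf{tangent} to a non-zero linear form $\beta$, or to the hyperplane
$\beta=0$, if $\theta(\beta)\in\beta S_z$. For a finite set $\A$ of linear
hyperplanes in $E\oplus\R$, the derivations tangent to every member of
$\A$ form the \textbf{logarithmic derivation module} $D(\A)$, and $\A$ is
\textbf{free} if this $S_z$-module has a basis. The \textbf{Euler
derivation} $\theta_E$, which sends each linear form to itself, always
lies in $D(\A)$.

\begin{define}
For $k\in\Z_{\geq0}$, the cones over the \textbf{extended Shi} and
\textbf{extended Catalan arrangements} are the arrangements $\cShi^k$ and
$\cCat^k$ with defining polynomials
\[
Q(\cShi^k)=z\prod_{\alpha\in\Phi^+}\prod_{j=1-k}^{k}(\alpha-jz),
\qquad
Q(\cCat^k)=z\prod_{\alpha\in\Phi^+}\prod_{j=-k}^{k}(\alpha-jz).
\]
\end{define}

These cones are free. For the type $A$ this is due to Edelman and Reiner
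\cite{ER} and Athanasiadis \cite{Ath}. Yoshinaga \cite{Y} settled all
types, using Terao's theorem \cite{T} on Coxeter multiarrangements.
Explicit bases for every $k$ were first found by Abe and Suyama \cite{AS},
for the type $A_2$. Later Suyama and Yoshinaga \cite{SY} treated the type
$A_\ell$ by discrete integrals. Further constructions were given for the
type $B_\ell$ in \cite{K,W}, for the Catalan arrangements of the type
$D_\ell$ in \cite{GWW}, and uniformly for all types by Suyama \cite{S}.

The purpose of this paper is to give an elementary proof of the theorem
of Abe and Suyama, which reads as follows.

\begin{theorem}[\cite{AS}]
\label{main}
Suppose that $\Phi$ is of the type $A_2$, with simple roots $x=\alpha_1$
and $y=\alpha_2$. Put $\p_1=\p/\p x$ and $\p_2=\p/\p y$. For $n\in\Z$, let
\[
M_n=
\begin{pmatrix}
x+nz & (2x+4y+3nz)(x+nz)\\
y+nz & -(4x+2y+3nz)(y+nz)
\end{pmatrix},
\qquad
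N_n=\begin{pmatrix}0&1\\1&0\end{pmatrix}M_{-n}^T,
\]
\[
T_n=\diag\Bigl(\frac1{3n+1},\frac1{3n+2}\Bigr),
\qquad
A=\begin{pmatrix}2&-1\\-1&2\end{pmatrix}.
\]
(Note that $M_{-n}=M_n|_{z\to-z}$.) For $k\in\Z_{\geq0}$, put
\[
X_k=\prod_{i=0}^{k-1}(M_iT_iN_{i+1}A^{-1}),\qquad Y_k=X_kM_k,
\]
where $i$ increases from left to right and $X_0$ is the identity matrix.
Then $\theta_E$ and $[\p_1,\p_2]X_k$ form a basis for $D(\cShi^k)$, while
$\theta_E$ and $[\p_1,\p_2]Y_k$ form a $W$-invariant basis for
$D(\cCat^k)$.
\end{theorem}

The proof in \cite{AS} identifies $[\p_1,\p_2]X_k$ with a simple-root
basis of Abe and Terao \cite{AT}. It needs the freeness theorem of
\cite{Y}, the Ziegler restriction, and a computation with the primitive
derivation to determine $T_n$. The proofs in \cite{SY} and \cite{S} also
pass through the Ziegler restriction and known bases for Coxeter
multiarrangements. They present their bases in other forms, and we know
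of no earlier second proof of the product formula. The argument below uses
none of these tools and does not assume freeness, but it is specific to
the type $A_2$.

Our idea is to bracket the product in two ways. The blocks
$N_iA^{-1}M_i$ show that $[\p_1,\p_2]Y_k$ is $W$-invariant. The blocks
$M_iT_iN_{i+1}A^{-1}$ show that the span of $[\p_1,\p_2]X_k$ is stable
under the permutations of $x$, $y$ and $z-x-y$, that is, under the
symmetries of the fundamental alcove. Both facts are parity checks in the
coordinates $x$ and $x+2y$. Now $\cCat^k$ is the union of the images of
$\cShi^k$ under $W$ for $k\geq1$, and $\cShi^{k+1}$ is the union of the
images of $\cCat^k$ under the alcove symmetries. So tangency spreads along
the chain
\[
\cCat^0\subset\cShi^1\subset\cCat^1\subset\cShi^2\subset\cdots.
\]

Some ingredients have precedents. The passage from Shi to Catalan
arrangements by $W$-invariant derivations appears in \cite{AT} and
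\cite{AS}. The determinants in our last step are those of \cite{AS}, and
our involution $\sigma$ is the negative of the map $\tau s_0$ used there.
In the opposite direction, \cite{W} and \cite{S} obtain Shi derivations
from a Catalan derivation by means of translations and corrected
reflections. We claim no novelty for the alcove symmetry of the Shi
arrangement itself. What we add is that the matrix product has this
symmetry, and that this suffices for the proof.

In section 2 we state Saito's criterion and introduce three involutions.
In section 3 we establish the symmetries as Theorem \ref{sym} and deduce
Theorem \ref{main} from it.

\section{Preliminaries}

From now on $\Phi^+=\{x,y,x+y\}$ and $S_z=\R[x,y,z]$. For a $2\times2$
matrix $X$ over $S_z$, we abbreviate the pair of derivations
$[\p_1,\p_2]X$ to $[\p]X$. These derivations kill $z$, and the two rows of
$X$ list their values on $x$ and on $y$.

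\begin{prop}
\label{saito}
{\bf (Saito's criterion, \cite{Sa}, \cite[Theorem 4.19]{OT})}
Let $\A$ be a central arrangement in $E\oplus\R$ with reduced defining
polynomial $Q(\A)$. Three elements of $D(\A)$ form a basis if and only if
the determinant of their values on $x,y,z$ lies in $\R^\times Q(\A)$.
\end{prop}

For the triple consisting of $[\p]X$ and $\theta_E$, this determinant
equals $z\det X$.

A linear automorphism $g$ of $S_z$ acts on matrices entrywise, and on
derivations by $g\theta=g\circ\theta\circ g^{-1}$. Since
$(g\theta)(g\beta)=g(\theta(\beta))$, we have the following.

\begin{lemma}
\label{move}
If $\theta$ is tangent to $\beta$, then $g\theta$ is tangent to $g\beta$.
\end{lemma}

We use three involutions, each fixing $z$:
\[
\sigma:(x,y)\mapsto(y,x),\quad
s:(x,y)\mapsto(-x,x+y),\quad
t:(x,y)\mapsto(x,z-x-y).
\]
The simple reflections generating $W$ are $s$ and $\sigma s\sigma$, whereas
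$\sigma$ and $t$ generate the permutations of $x,y,z-x-y$. Put
\[
h=x+2y,\qquad d=h-z.
\]
Then $s$ negates $x$ and fixes $h$, and $t$ fixes $x$ and negates $d$. Let
\[
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\Delta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
P=\begin{pmatrix}1&0\\1&2\end{pmatrix},\quad
\Lambda=\begin{pmatrix}1/2&0\\0&1/6\end{pmatrix},
\]
so that $A^{-1}=P^T\Lambda P$. The first row of $PX$ lists the values of
$[\p]X$ on $x$. The second lists the values on $h$, which are also the
values on $d$. Hence the three actions are given by
\begin{equation}
\label{action}
\begin{aligned}
\sigma([\p]X)&=[\p]J\,\sigma(X),\\
s([\p]X)&=-[\p]P^{-1}\Delta\,s(PX),\\
t([\p]X)&=[\p]P^{-1}\Delta\,t(PX).
\end{aligned}
\end{equation}

\begin{lemma}
\label{factor}
For $n\in\Z$, let
\[
F_n=
\begin{pmatrix}
1&2h+3nz\\
h+3nz&3x^2-3n^2z^2-h(h+3nz)
\end{pmatrix}.
\]
Then $PM_n=\diag(x+nz,1)F_n$ and $N_nP^T=JF_{-n}^T\diag(x-nz,1)$.
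\end{lemma}

\begin{proof}
Three entries of $PM_n$ are read off at once. Substituting $2y=h-x$, the
$(2,2)$-entry becomes
\[
(2h+3nz)(x+nz)-(h-x+2nz)(h+3x+3nz)=3x^2-3n^2z^2-h(h+3nz).
\]
The second formula follows from $N_nP^T=J(PM_{-n})^T$.
\end{proof}

\section{Symmetries of the bases of the type $A_2$}

The key to Theorem \ref{main} is the following statement, in which no
arrangement appears.

\begin{theorem}
\label{sym}
Let $k\in\Z_{\geq0}$.

$(1)$ The real span of the pair $[\p]X_k$ is stable under $\sigma$ and $t$.

$(2)$ Both derivations in $[\p]Y_k$ are $W$-invariant.
\end{theorem}

We treat the three involutions in turn.

\begin{prop}
\label{psigma}
$\sigma([\p]X_k)=(-1)^k[\p]X_kJ$ and
$\sigma([\p]Y_k)=(-1)^k[\p]Y_k\Delta$.
\end{prop}

\begin{proof}
By inspection, $\sigma(M_n)=JM_n\Delta$. Since $J\Delta=-\Delta J$, this
gives $\sigma(N_n)=-\Delta N_nJ$. As $\Delta$ commutes with $T_n$ and $J$
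commutes with $A$,
\[
\sigma(M_nT_nN_{n+1}A^{-1})=-J(M_nT_nN_{n+1}A^{-1})J.
\]
Thus $\sigma(X_k)=(-1)^kJX_kJ$ and $\sigma(Y_k)=(-1)^kJY_k\Delta$. Now apply
\eqref{action}.
\end{proof}

\begin{prop}
\label{ps}
$s([\p]Y_k)=[\p]Y_k$.
\end{prop}

\begin{proof}
The entries of $F_n$ lie in $\R[x^2,h,z]$, so $s$ fixes $F_n$. By Lemma
\ref{factor}, it also fixes
\[
N_nA^{-1}M_n=(N_nP^T)\Lambda(PM_n)
=JF_{-n}^T\diag\Bigl(\frac{x^2-n^2z^2}{2},\frac16\Bigr)F_n.
\]
Moving the brackets in the definition of $Y_k$, we get
\[
PY_k=\diag(x,1)\,F_0\prod_{i=1}^{k}T_{i-1}(N_iA^{-1}M_i).
\]
Here $s$ fixes every factor except the first. Therefore
$s(PY_k)=-\Delta PY_k$, and \eqref{action} gives the claim.
\end{proof}

\begin{prop}
\label{pt}
$t([\p]X_kP^{-1})=(-1)^k[\p]X_kP^{-1}\Delta$.
\end{prop}

\begin{proof}
Put $K_n=F_nT_nJF_{-n-1}^T$. By Lemma \ref{factor},
\begin{equation}
\label{block}
P(M_nT_nN_{n+1}A^{-1})P^{-1}
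=\diag(x+nz,1)\,K_n\diag(x-(n+1)z,1)\,\Lambda.
\end{equation}
To compute $K_n$, introduce the $t$-invariant polynomials
\[
u=(3n+1)z,\quad v=(3n+2)z,\quad e=3x^2-d^2-(3n^2+3n+1)z^2.
\]
Replacing $n$ by $-n-1$ turns $(u,v,e)$ into $(-v,-u,e)$. Hence,
substituting $h=d+z$, we find
\[
F_n=\begin{pmatrix}1&2d+v\\ d+u&e-vd\end{pmatrix},\qquad
JF_{-n-1}^T=\begin{pmatrix}2d-u&e+ud\\1&d-v\end{pmatrix}.
\]
Also $T_n=(z/uv)\diag(v,u)$. So the entries of $(uv/z)K_n$ are
\begin{alignat*}{2}
(1,1):&\quad v(2d-u)+u(2d+v)&&=2(u+v)d,\\
(1,2):&\quad v(e+ud)+u(2d+v)(d-v)&&=ve+2ud^2-uv^2,\\
(2,1):&\quad v(d+u)(2d-u)+u(e-vd)&&=ue+2vd^2-u^2v,\\
(2,2):&\quad v(d+u)(e+ud)+u(e-vd)(d-v)&&=(u+v)(e+uv)d.
\end{alignat*}
The diagonal entries are odd in $d$ and the other two are even, which means
$t(K_n)=-\Delta K_n\Delta$. The remaining factors on the right of
\eqref{block} are diagonal and fixed by $t$, so the whole matrix
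\eqref{block} obeys the same rule. Taking the product over
$n=0,\dots,k-1$ yields
\[
t(PX_kP^{-1})=(-1)^k\Delta(PX_kP^{-1})\Delta,
\]
and we conclude by \eqref{action}.
\end{proof}

\begin{rem}
This computation explains the constants in $T_n$. If $T_n$ is replaced by
$\diag(a,b)$ with $a,b\in\R$, the $(1,1)$-entry of $K_n$ becomes
$2(a+b)d+bv-au$. It is odd in $d$ exactly when $(3n+1)a=(3n+2)b$. Thus the
symmetry determines the diagonal matrix $T_n$ up to a scalar.
\end{rem}

\noindent
\textit{Proof of Theorem \ref{sym}}.
The pairs $[\p]X_k$ and $[\p]X_kP^{-1}$ have the same real span, so $(1)$
follows from Propositions \ref{psigma} and \ref{pt}. By Propositions
\ref{psigma} and \ref{ps}, each derivation $\theta$ in $[\p]Y_k$ satisfies
$\sigma\theta=\pm\theta$ and $s\theta=\theta$. It is therefore fixed by the
generators $s$ and $\sigma s\sigma$ of $W$, which proves $(2)$.
\qed
\medskip

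\noindent
\textit{Proof of Theorem \ref{main}}.
We first show by induction on $k$ that $[\p]X_k$ lies in $D(\cShi^k)$ and
$[\p]Y_k$ lies in $D(\cCat^k)$. All these derivations kill $z$, so they are
tangent to $z$. For $X_0$ nothing more is required. The first row of
$Y_0=M_0$ is divisible by $x$, so $[\p]Y_0$ is tangent to $x$. By Theorem
\ref{sym}\,$(2)$ and Lemma \ref{move}, it is tangent to every root.

Assume that $[\p]Y_k$ lies in $D(\cCat^k)$. Then so does $[\p]X_{k+1}$,
because $X_{k+1}=Y_kT_kN_{k+1}A^{-1}$. In particular $[\p]X_{k+1}$ is
tangent to $y+kz$ and to $x+y+kz$. By Theorem \ref{sym}\,$(1)$ and Lemma
\ref{move}, it is also tangent to
\begin{align*}
-t(y+kz)&=x+y-(k+1)z,\\
-t(x+y+kz)&=y-(k+1)z,\\
\sigma(y-(k+1)z)&=x-(k+1)z.
\end{align*}
These are the three hyperplanes of $\cShi^{k+1}\setminus\cCat^k$. Hence
$[\p]X_{k+1}$ lies in $D(\cShi^{k+1})$, and so does
$[\p]Y_{k+1}=[\p]X_{k+1}M_{k+1}$. For $\alpha\in\Phi^+$, the reflection
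$s_\alpha\in W$ sends $\alpha-(k+1)z$ to $-(\alpha+(k+1)z)$. By Theorem
\ref{sym}\,$(2)$ and Lemma \ref{move}, $[\p]Y_{k+1}$ is therefore tangent
to the three hyperplanes of $\cCat^{k+1}\setminus\cShi^{k+1}$ as well.
This finishes the induction.

Finally, the definitions give
\[
\det M_n=-6\prod_{\alpha\in\Phi^+}(\alpha+nz),\qquad
\det N_n=6\prod_{\alpha\in\Phi^+}(\alpha-nz).
\]
Consequently $z\det X_k\in\R^\times Q(\cShi^k)$ and
$z\det Y_k\in\R^\times Q(\cCat^k)$, and Proposition \ref{saito} shows that
both triples are bases. The second one is $W$-invariant by Theorem
\ref{sym}\,$(2)$ and the $W$-invariance of $\theta_E$.
\qed

\end{document}
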